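\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\cell}{cell}

\begin{document}

\title{Discriminant Complements and the Number of Real Smoothings of a Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth in the local form of Hilbert's sixteenth problem. A real isolated complete intersection singularity in $n$ variables with Tjurina number $\tau$ has at most $C_n^{\tau}$ smoothings up to rigid isotopy, and exponential growth occurs in every positive dimension. The classical estimates of real algebraic geometry give $\tau^{O(\tau)}$. The upper bound is deduced from a complex statement: the local complement of the discriminant has the homotopy type of a complex with at most $C_n^\tau$ cells. We prove the same upper bounds for the caustic of an isolated critical point, with the Milnor number in place of $\tau$.
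\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $f\colon(\C^n,0)\to(\C^p,0)$, where $1\le p\le n$, define an isolated complete intersection singularity with Tjurina number $\tau\ge 1$. In the base $(\C^N,0)$ of a versal deformation of $f$, the parameters with singular fibre form a hypersurface $\Delta$ called the \textit{discriminant}. We write
$$U_f=B\setminus\Delta$$
for its complement in a small open ball $B$ about the origin. The homotopy type of $U_f$ depends only on $f$.

Suppose that $f$ and its deformation are real. The real parameters whose fibre has a real singular point cut $B\cap\R^N$ into finitely many connected components. These are the \textit{rigid isotopy classes of smoothings} of $f$, and we denote their number by $r(f)$. Their enumeration is the local form of Hilbert's sixteenth problem. Complete lists are known for the first few classes in the hierarchy of singularities \cite{Loo78,Viro,VasSimple,VasParabolic}. For general singularities one asks instead how large $r(f)$ can be. To our knowledge the order of growth was unknown even for plane curves. We determine it in every positive dimension.

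\subsection{Main Results}
Our upper bounds are obtained in three steps.
\begin{enumerate}[(1)]
\item Change coordinates so that a whole versal deformation consists of polynomials of degree $d=O(\tau^{1/n})$.
\item Build $U_f$ from cells indexed by points on polar curves of the discriminant.
\item Label the $m$ sheets of the discriminant, so that each of these points gives $m!$ solutions of one polynomial system, and apply B\'ezout's theorem.
\end{enumerate}
Up to exponential factors the resulting count is $(d^n)^m/m!$, which is at most $\exp(d^n)$.

\begin{theorem}\label{thm:main}
For every $n$ there is a constant $C_n$ with the following property. If $f\colon(\C^n,0)\to(\C^p,0)$ defines an isolated complete intersection singularity with Tjurina number $\tau$, then $U_f$ is homotopy equivalent to a CW complex with at most $C_n^{\tau}$ cells. If $p=1$ and $f$ has Milnor number $\mu$, then $(54n)^{(n+2)\mu}$ cells suffice.
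\end{theorem}

In particular the sum of the Betti numbers of $U_f$ over any field is at most $C_n^\tau$. No genericity, quasi-homogeneity or Newton non-degeneracy is assumed.

\subsection{Real smoothings}
Let $R_{n,p}(T)$ be the largest value of $r(f)$ as $f\colon(\R^n,0)\to(\R^p,0)$ ranges over real analytic germs with $1\le\tau\le T$.

\begin{theorem}\label{thm:real}
For real $f$ we have
$$r(f)\le \dim H_*(U_f\cap\R^N;\mathbb{F}_2)\le C_n^{\tau}.$$
If $1\le p<n$, then every integer $T\ge4$ satisfies
$$2^{(T-9)/6}\le R_{n,p}(T)\le C_n^{T}.$$
Thus $\log R_{n,p}(T)$ has order exactly $T$.
\end{theorem}

Every smoothing is induced from a versal deformation, and the real fibres over one component are isotopic in a Milnor ball. Hence $C_n^\tau$ also bounds the number of isotopy types of real Milnor fibres of the singularity. The lower bound shows that exponential growth is also optimal in Theorem~\ref{thm:main} when $p<n$.

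\subsection{Caustics}
Let $f\colon(\C^n,0)\to(\C,0)$ have an isolated critical point. The \textit{caustic} is the set of parameters of a right versal deformation for which the deformed function has a degenerate critical point. If $f$ is real, the \textit{real caustic} consists of the real parameters with a degenerate real critical point.

\begin{theorem}\label{thm:caustic}
Suppose $f$ has Milnor number $\mu$. The local complement of the caustic is homotopy equivalent to a CW complex with at most $C_n^\mu$ cells. If $f$ is real, the local complement of the real caustic has at most $C_n^\mu$ connected components.
\end{theorem}

\subsection{Conventions}
We write $\OO=\C\{x_1,\dots,x_n\}$ and $\mm$ for its maximal ideal. The colength of an ideal $I$ is $\dim_\C\OO/I$. Germs are identified with sufficiently small representatives, and a local complement is a complement in a sufficiently small ball. For a space $U$, the least number of cells in a CW complex homotopy equivalent to $U$ is denoted $\cell(U)$. The Tjurina and Milnor numbers of a real germ are those of its complexification.

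\subsection{Relation to other work}
Looijenga described the components of the real discriminant complement of a simple singularity \cite{Loo78}, and Viro listed the topological types of smoothings of simple and parabolic plane curve singularities \cite{Viro}. Vassiliev listed the rigid isotopy classes for simple and parabolic singularities \cite{VasSimple,VasParabolic} and studied the class $X_{10}$ \cite{VasX}. For caustics of simple singularities the enumeration is due to Sedykh and Vassiliev, see \cite{VasCaustic}. Growth questions in the projective setting were studied by Orevkov and Kharlamov \cite{OK}, who showed that the logarithm of the number of isotopy types of plane curves of degree $d$ has order $d^2$.

The only earlier estimate we know for arbitrary singularities is the one which follows from finite determinacy and the Ole\u{\i}nik--Petrovski\u{\i}--Thom--Milnor inequality \cite{Mil64}. For fixed $n$ it reads $r(f)\le\exp(O(\tau\log\tau))$. An argument which sees only degree and dimension cannot remove the logarithm, since a real hypersurface of degree $\tau$ in $\tau$ variables may have $\exp(\Omega(\tau\log\tau))$ complementary regions.

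For $n=2$, polynomial models of the order required in step (1) were found by Shustin \cite{Shu}, following work of Greuel, Lossen and Shustin \cite{GLS}. Our argument for this step is modelled on Galligo's theory of generic initial ideals \cite{Gal}, with quadratic shears in place of linear ones, and it uses the determinacy method of Mather and Tougeron \cite{Mat,Tou}. Step (2) is L\^e's attaching theorem \cite{Le}; polar curves are used in a similar way for projective complements by Dimca and Papadima \cite{DP}. Counting labelled points and dividing by the number of labellings is familiar from the enumeration of nodal curves \cite{Vai}.

\subsection{Future Directions and generalisations}
We have not optimised the constants, and we do not know whether $C_n$ can be taken independent of $n$. We prove no lower bound for caustics, nor for discriminants when $p=n$.

Theorem~\ref{thm:caustic} becomes false if the Maxwell set is added to the caustic. Already for $A_\mu$, the components whose functions have $\mu$ distinct real critical values are counted by up--down permutations \cite{Arn}, and their number grows factorially.

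\section{Versal deformations and polynomial models}\label{sec:models}

In this section we replace a singularity by a polynomial of small degree. The output is Proposition~\ref{prop:model}. Discriminants and caustics are treated together.

\subsection{Versal deformations}

\subsubsection{The two settings}
In the \textit{contact setting} $f$ has $p$ components, and $M_f\subset\OO^p$ is the submodule generated by the vectors $\partial f/\partial x_i$ together with $(f_1,\dots,f_p)\OO^p$. Two germs are equivalent if they differ by a change of coordinates and multiplication by an invertible matrix of functions.

In the \textit{right setting} $p=1$ and $M_f\subset\OO$ is the Jacobian ideal. Two germs are equivalent if they differ by a change of coordinates.

Put $\kappa=\dim\OO^p/M_f$. In the contact setting $\kappa=\tau\ge1$. In the right setting $\kappa=\mu$, and we assume $\mu\ge2$ since otherwise the caustic is empty.

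\subsubsection{The degeneracy space}
A deformation $F(x,t)$ of $f$ with $t\in(\C^N,0)$ is versal exactly when the vectors $\partial F/\partial t_j|_{t=0}$ span $\OO^p/M_f$. Two versal deformations of equivalent germs with the same number of parameters are isomorphic. These facts hold over $\R$ as well; see \cite[Section 8]{AGV} and \cite[Chapter 6]{Loo84}.

\begin{definition}
The \textit{degeneracy space} $W_F\subset(\C^n\times\C^N,0)$ is the following germ of a complex space. In the contact setting it is defined by the components of $F$ and the $p\times p$ minors of $\partial_xF$. In the right setting it is defined by the entries of $\partial_xF$ and the Hessian determinant $\det\partial_x^2F$.
\end{definition}

The image of $W_F$ in $\C^N$ is the discriminant in the first setting and the caustic in the second. Isomorphisms of deformations preserve the ideal of $W_F$. Thus, up to a smooth factor, both $W_F$ and its image depend only on the equivalence class of $f$.

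\begin{lemma}\label{lem:degeneracy}
If $F$ is versal, then $W_F$ is non-empty, generically reduced and of pure dimension $N-1$. It meets $\{t=0\}$ only at the origin.
\end{lemma}

\begin{proof}
Our assumptions on $\kappa$ imply that the origin lies in $W_F$. It is isolated in $W_F\cap\{t=0\}$ because $\kappa$ is finite.

Let $\widehat F(x,t,u)=F(x,t)+u(x)$, where $u$ runs over the polynomial maps of degree at most two. This deformation is versal, so $W_{\widehat F}$ is the product of $W_F$ with a smooth germ. The map sending $(x,t,u)$ to the two-jet of $\widehat F(\cdot,t,u)$ at $x$ is a submersion, and $W_{\widehat F}$ is the preimage of a subscheme of the jet space. In the contact setting this subscheme is cut out by $p$ coordinates and the maximal minors of a generic $p\times n$ matrix. In the right setting it is cut out by $n$ coordinates and the determinant of a generic symmetric matrix. Both subschemes are generically reduced of pure codimension $n+1$. The same therefore holds for $W_{\widehat F}$ and for $W_F$.
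\end{proof}

\subsection{Interpolation after a change of coordinates}

To span the quotient by $(x_1^\ell,x_2,\dots,x_n)$ one needs polynomials of degree $\ell-1$. In suitable coordinates a much smaller degree is enough.

\begin{proposition}\label{prop:interpolation}
Let $I\subset\OO$ be an ideal of finite colength $\ell\ge1$. There is a local change of coordinates $\varphi$ such that the polynomials of degree at most $2n\ell^{1/n}$ surject onto $\OO/\varphi^*I$.
\end{proposition}

We prove this by degenerating $I$ to a well chosen monomial ideal.

\subsubsection{The orbit closure}
Since $I$ contains $\mm^\ell$, we may regard it as an ideal of the finite dimensional algebra $A=\OO/\mm^{\ell+1}$. Every element of the algebraic group $G=\mathrm{Aut}(A)$ is induced by a local change of coordinates. Let $Y$ be the closure of the orbit $G\cdot I$ in the Grassmannian of codimension $\ell$ subspaces of $A$. This is a $G$-invariant projective variety whose points are ideals.

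The diagonal torus has a fixed point on $Y$, so $Y$ contains a monomial ideal. The \textit{staircase} of a monomial ideal in $Y$ is the set of the $\ell$ monomials outside it. Among the monomial ideals in $Y$, fix an ideal $J$ whose staircase $S$ has the least sum of degrees.

\begin{lemma}\label{lem:shear}
Let $w$ be a monomial and $1\le i,j\le n$. If $x_j^2w\in S$, then $x_iw\in S$.
\end{lemma}

\begin{proof}
A staircase is closed under taking divisors, which settles the case $i=j$. For $i\ne j$ consider the one parameter subgroup $\sigma_s\colon x_i\mapsto x_i+sx_j^2$ of $G$. It is generated by the derivation $D=x_j^2\,\partial/\partial x_i$.

Partition the monomials into \textit{strings} $w_0,\dots,w_a$ of the form
$$w_r=v\,x_i^{a-r}x_j^{b+2r},$$
where $b\in\{0,1\}$ and $v$ is a monomial in the other variables. The degree increases by one at each step along a string, and $Dw_r=(a-r)w_{r+1}$. After discarding the monomials which vanish in $A$, we obtain a decomposition $A=\bigoplus V$ into spans of strings. On each $V$ the operator $D$ is a single nilpotent Jordan block. The $D$-invariant subspaces of $V$ are therefore the spans of final segments of the string.

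Let $J'=\lim_{s\to\infty}\sigma_sJ$, a point of $Y$. Each $\sigma_sJ$ is the direct sum of its intersections with the spaces $V$, and the dimensions of these intersections do not depend on $s$. Hence $J'=\bigoplus(J'\cap V)$, with $\dim (J'\cap V)=\dim (J\cap V)$. The limit $J'$ is fixed by every $\sigma_s$, so each $J'\cap V$ is $D$-invariant.

It follows that $J'$ is a monomial ideal. Its staircase $S'$ is obtained by moving the elements of $S$ in each string to the start of that string. If $S'\ne S$ this lowers the sum of degrees, contrary to the choice of $J$. So $S$ meets every string in an initial segment. The monomial $x_iw$ immediately precedes $x_j^2w$ in its string, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interpolation}]
Take $x^\alpha\in S$ and write it as a squarefree monomial times $q$ squares of variables, so that $|\alpha|\le 2q+n$. By Lemma~\ref{lem:shear} we may replace these squares, one at a time, by any variables we like without leaving $S$. Passing to divisors, we find that $S$ contains all monomials of degree at most $q$. Therefore
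$$\ell\ge\binom{q+n}{n}\ge\Big(\frac{q+n}{n}\Big)^n,\qquad\text{and so}\qquad|\alpha|\le2(q+n)\le 2n\ell^{1/n}.$$
Thus the polynomials of degree at most $2n\ell^{1/n}$ surject onto $A/J$. Surjectivity is an open condition on $Y$, so it holds at some point of the dense orbit $G\cdot I$.
\end{proof}

\subsection{Polynomial models}

Let $\fa\subset\OO$ be the annihilator of $\OO^p/M_f$. This module is non-zero, so $\fa\subset\mm$. We will apply Proposition~\ref{prop:interpolation} to $\fa^3$.

\begin{lemma}\label{lem:colength}
The colength of $\fa^3$ is at most $3^np\kappa$.
\end{lemma}

\begin{proof}
Multiplying the $p$ standard generators by a function embeds $\OO/\fa$ in $(\OO^p/M_f)^p$. Hence $\fa$ has colength at most $p\kappa$. Fix a local degree ordering on monomials, and recall that an ideal of finite colength and its initial ideal have the same colength. If $x^\beta$ is the initial monomial of $g\in\fa$, then $x^{3\beta}$ is the initial monomial of $g^3$. So whenever $x^\alpha$ lies outside the initial ideal of $\fa^3$, the monomial $x^{\lfloor\alpha/3\rfloor}$ lies outside the initial ideal of $\fa$. The map $\alpha\mapsto\lfloor\alpha/3\rfloor$ has fibres of size $3^n$.
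\end{proof}

The next lemma is the usual determinacy argument \cite{Mat,Tou}, in the form we need.

\begin{lemma}\label{lem:determinacy}
If $g\in\fa^3\OO^p$, then $f+g$ is equivalent to $f$ and $M_{f+g}=M_f$.
\end{lemma}

\begin{proof}
Put $f^s=f+sg$ and fix $s_0\in[0,1]$. Work over the local ring $\widetilde\OO=\C\{x,s-s_0\}$. Let $M=\widetilde\OO M_f$, and let $M'\subset\widetilde\OO^p$ be the module with the corresponding generators formed from $f^s$. Corresponding generators differ by elements of $\fa^2\widetilde\OO^p\subset\mm M$. Nakayama's lemma gives $M'=M$. Taking $s=s_0=1$ we obtain $M_{f+g}=M_f$.

Now $\partial f^s/\partial s=g$ lies in $\mm M'$. There are thus $\xi_i\in\mm\widetilde\OO$ and a matrix $E$ over $\widetilde\OO$, with $E=0$ in the right setting, such that
$$\frac{\partial f^s}{\partial s}+\sum_i\xi_i\frac{\partial f^s}{\partial x_i}=Ef^s.$$
The flow $\varphi_s$ of the time dependent vector field $\sum_i\xi_i\,\partial/\partial x_i$, starting at $s_0$, fixes the origin. The family $f^s\circ\varphi_s$ solves a linear differential equation in $s$ with matrix $E\circ\varphi_s$. It is therefore $f^{s_0}$ multiplied by an invertible matrix, which is the identity in the right setting. The equivalence class of $f^s$ is thus locally constant on $[0,1]$.
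\end{proof}

\begin{proposition}\label{prop:model}
Let $d=\lfloor6n(p\kappa)^{1/n}\rfloor$. There is a germ $\tilde f$ equivalent to $f$ with a versal deformation
$$F(x,t)=\tilde f(x)+\sum_{j=1}^{\kappa}t_jg_j(x)$$
in which $\tilde f$ and all the $g_j$ are polynomial maps of degree at most $d$. If $p=1$ we may take $g_1=1$.
\end{proposition}

\begin{proof}
Replacing $f$ by $f\circ\varphi$ replaces $\fa$ by $\varphi^*\fa$. By Proposition~\ref{prop:interpolation} and Lemma~\ref{lem:colength}, we may therefore assume that the polynomials of degree at most $d$ surject onto $\OO/\fa^3$. Choose $\tilde f$ of degree at most $d$ with $\tilde f-f\in\fa^3\OO^p$. By Lemma~\ref{lem:determinacy} it is equivalent to $f$, and $M_{\tilde f}=M_f\supset\fa^3\OO^p$. So $\OO^p/M_{\tilde f}$ has a basis $g_1,\dots,g_\kappa$ of polynomial maps of degree at most $d$. When $p=1$ the class of $1$ is non-zero and can be taken as the first basis element.
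\end{proof}

\section{Counting cells with labelled sheets}\label{sec:count}

In this section we bound the topology of the complement of a hypersurface obtained by eliminating $n$ variables from a polynomial system. Versality plays no role. Throughout we have $x\in\C^n$ and $t=(t_1,t')\in\C\times\C^{N-1}$.

\begin{definition}\label{def:admissible}
Let $d,c\ge1$. A germ of a complex space $W\subset(\C^n\times\C^N,0)$ is \textit{admissible of bidegree $(d,c)$} if the following hold.
\begin{enumerate}[(1)]
\item It is defined by polynomials $\Phi_1,\dots,\Phi_q$ of degree at most $d$ in $x$ and at most $c$ in $t$.
\item It is non-empty, generically reduced and of pure dimension $N-1$.
\item It meets $\{t'=0\}$ only at the origin.
\end{enumerate}
By (3) the projection $\rho\colon W\to(\C^{N-1},0)$ sending $(x,t)$ to $t'$ is finite. Its degree $m$ is the \textit{number of sheets} of $W$.
\end{definition}

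\begin{theorem}\label{thm:count}
Let $W$ be admissible of bidegree $(d,c)$ with $m$ sheets, and let $\Delta$ be its image in $(\C^N,0)$. Put $\Lambda=(c+2)^{2n+2}d^n$. Then
$$\cell(B\setminus\Delta)\le(c+2)^N\frac{\Lambda^m}{(m-1)!}\le(c+2)^N\exp(2\Lambda).$$
\end{theorem}

Nothing is assumed about the zeros of the polynomials $\Phi_i$ away from the origin.

\subsection{An equation for $\Delta$}

\begin{construction}\label{cons:h}
The points at which $W$ is not smooth, or at which $\rho$ is not a local isomorphism, form an analytic subset of dimension at most $N-2$. Choose a non-zero germ $\delta(t')$ vanishing on its image. Over $\{\delta\ne0\}$ the map $\rho$ is an unramified covering of degree $m$. Locally on this set we write its sheets as
$$t'\mapsto\big(x^{(i)}(t'),a_i(t'),t'\big)\in\C^n\times\C\times\C^{N-1},\qquad i=1,\dots,m.$$
The pairs $(x^{(i)}(t'),a_i(t'))$ are distinct. The fibres of $\rho$ over $\{\delta\neq0\}$ are reduced, so the Jacobian matrix $\partial\Phi/\partial(x,t_1)$ has rank $n+1$ along every sheet. Define
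$$h(t)=\prod_{i=1}^m\big(t_1-a_i(t')\big).$$
The coefficients of this polynomial in $t_1$ are bounded and holomorphic on $\{\delta\neq0\}$, so $h$ extends to a Weierstrass polynomial on $(\C^N,0)$. The sets $\{h=0\}$ and $\Delta$ agree over $\{\delta\ne0\}$, and each is the closure of this part. Hence $\Delta=\{h=0\}$.
\end{construction}

From now on we regard $\delta$ as a function on $(\C^N,0)$.

\subsection{Cells from polar curves}

Let $g\colon(\C^k,0)\to(\C,0)$ be a non-zero holomorphic germ with $k\ge2$, and let $H\subset\C^k$ be a linear hyperplane. The \textit{polar locus} $\Gamma_H$ is the germ at the origin of the closure of $\{t\mid dg_t\ne0,\ dg_t|_H=0\}$, with its reduced structure. We use the following theorem, in which the singularities of $g$ are arbitrary. The first part is due to Hamm--L\^e and Teissier \cite{HL,Tei} and the second to L\^e \cite{Le}. See \cite[Lecture 2]{Mas} for an exposition.

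\begin{theorem}\label{thm:Le}
For $H$ in a dense open set of hyperplanes, $g|_H$ is non-zero and the following hold.
\begin{enumerate}[(1)]
\item The germ $\Gamma_H$ is empty or is a curve meeting $\{g=0\}$ only at the origin.
\item Up to homotopy, the Milnor fibre of $g$ is obtained from the Milnor fibre of $g|_H$ by attaching $\nu$ cells of dimension $k-1$. Here $\nu$ is the intersection number at the origin of $\Gamma_H$ with the divisor of $g$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:flag}
There are linear subspaces $0=L_0\subset L_1\subset\dots\subset L_N=\C^N$ with $\dim L_k=k$, a number $\eta\ne0$, and finite sets $T_k\subset L_k$ close to the origin, with the following properties.
\begin{enumerate}[(1)]
\item Each $t\in T_k$ satisfies $\delta(t)\neq0$ and is an isolated solution in $L_k$ of
\begin{equation}\label{eq:polar}
h(t)=\eta,\qquad dh_t|_{L_{k-1}}=0.
\end{equation}
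\item We have $\cell(B\setminus\Delta)\le2\sum_{k=1}^N|T_k|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the subspaces in decreasing order, so that neither $h$ nor $\delta$ vanishes identically on $L_k$ for $k\ge1$. Suppose $L_k$ has been chosen with $k\ge2$, and put $g=h|_{L_k}$. The set
$$Z=\{t\in L_k\mid\delta(t)=0,\ dg_t\neq0\}$$
is a countable union of complex manifolds of dimension at most $k-1$. Apply Sard's theorem to the map $t\mapsto\ker dg_t$ from $Z$ to the $(k-1)$-dimensional space of hyperplanes in $L_k$. For almost every $H$ the fibre over $H$ is countable, and then no branch of $\Gamma_H$ lies in $\{\delta=0\}$. Only finitely many hyperplanes of $L_k$ lie in $\{\delta=0\}$. We may therefore choose $L_{k-1}=H$ satisfying Theorem~\ref{thm:Le}, such that $\delta$ vanishes identically neither on $H$ nor on any branch of $\Gamma_H$.

For small $\eta\neq0$ and $k\ge2$, let $T_k=\Gamma_H\cap\{h=\eta\}$. On the normalisation of each branch $h$ is a power of a local parameter, so $|T_k|$ is the number $\nu$ of Theorem~\ref{thm:Le}. Both $\delta$ and $dg$ are non-zero at the points of $T_k$. Near such a point every solution of \eqref{eq:polar} lies on $\Gamma_H$, so the solution is isolated. Finally let $T_1$ be the Milnor fibre $L_1\cap\{h=\eta\}$, a finite set on which $\delta\ne0$. This proves (1).

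By induction on $k$, the Milnor fibre of $h$ is homotopy equivalent to a CW complex with $\sum_k|T_k|$ cells. By Milnor's fibration theorem \cite{Mil68} and the local conic structure of $\Delta$, the space $B\setminus\Delta$ is homotopy equivalent to the mapping torus of the monodromy. Forming the mapping torus of a cellular map doubles the number of cells, which proves (2).
\end{proof}

\subsection{The labelled polar system}

We now count $T_k$. The function $h$ is not a polynomial, but the equations \eqref{eq:polar} become polynomial once a point on each sheet is included among the unknowns.

\begin{construction}\label{cons:system}
Fix $k$. As $t$ runs over $T_k$, finitely many points of $W$ lie over $t'$, and $\partial\Phi/\partial(x,t_1)$ has rank $n+1$ at each of them. Choose a column vector $\Psi$ of $n+1$ general linear combinations of $\Phi_1,\dots,\Phi_q$. Then the square matrix $\partial\Psi/\partial(x,t_1)$ is invertible at all these points.

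Take as unknowns a point $t=(t_1,t')\in L_k$ and, for $i=1,\dots,m$, a point $x^{(i)}\in\C^n$, a number $a_i\in\C$ and a row vector $y_i\in\C^{n+1}$. Write $z_i=(x^{(i)},a_i,t')$. For $v\in\C^N$ let $\partial_v$ denote differentiation in the direction $v$ in the variables $t$. The \textit{labelled polar system} is
\begin{align}
\Psi(z_i)&=0&&(1\le i\le m),\label{eq:sheet}\\
y_i\,\partial_x\Psi(z_i)=0,\qquad(t_1-a_i)\,y_i\,\partial_{t_1}\Psi(z_i)&=1&&(1\le i\le m),\label{eq:covector}\\
\sum_{i=1}^m y_i\,\partial_v\Psi(z_i)&=0&&(v\text{ in a basis of }L_{k-1}),\label{eq:sum}\\
\prod_{i=1}^m(t_1-a_i)&=\eta.&&\label{eq:level}
\end{align}
It has $(2n+2)m+k$ equations and the same number of unknowns.
\end{construction}

\begin{lemma}\label{lem:many}
The labelled polar system has at least $m!\,|T_k|$ isolated solutions.
\end{lemma}

\begin{proof}
Take $t\in T_k$ and one of the $m!$ orderings $z_1,\dots,z_m$ of the points of $W$ over $t'$. We describe all solutions whose coordinates $t,x^{(i)},a_i$ are close to these values.

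By the implicit function theorem, the zero set of $\Psi$ near $z_i$ is a graph over the coordinates $t'$. It contains the sheet of $W$ through $z_i$, so it equals that sheet. Thus \eqref{eq:sheet} says that $x^{(i)}=x^{(i)}(t')$ and $a_i=a_i(t')$. Since $\eta\neq0$ we have $t_1\ne a_i$. As $\partial\Psi/\partial(x,t_1)$ is invertible, \eqref{eq:covector} then determines $y_i$ uniquely as a function of $t$.

Differentiate the identity $\Psi(x^{(i)}(t'),a_i(t'),t')=0$ and multiply by $y_i$. Using \eqref{eq:covector} we find
$$\frac{da_i}{t_1-a_i}+y_i\,\partial_{t'}\Psi(z_i)\,dt'=0.$$
Using \eqref{eq:covector} once more,
$$d\log(t_1-a_i)=y_i\,\partial_{t_1}\Psi(z_i)\,dt_1+y_i\,\partial_{t'}\Psi(z_i)\,dt'.$$
Summing over $i$ shows that the left side of \eqref{eq:sum} is $\partial_v\log h$. So \eqref{eq:sum} and \eqref{eq:level} are together equivalent to \eqref{eq:polar}, of which the chosen point is an isolated solution.

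Each choice of point and ordering therefore gives an isolated solution of the system. Different choices give different solutions, because the pairs $(x^{(i)},a_i)$ over a given $t'$ are distinct.
\end{proof}

For the opposite inequality we use the bihomogeneous B\'ezout theorem \cite{MS}. Consider $\alpha+\beta$ polynomials on $\C^\alpha\times\C^\beta$, the $r$th of which has degree at most $d_r$ in the first group of variables and at most $c_r$ in the second. The number of their isolated common zeros is at most the coefficient of $u^\alpha w^\beta$ in $\prod_r(d_ru+c_rw)$. This holds even if the zero set also has components of positive dimension.

\begin{lemma}\label{lem:few}
The labelled polar system has at most $m\,(c+2)^{k-1}\Lambda^m$ isolated solutions.
\end{lemma}

\begin{proof}
Let the first group consist of the $\alpha=nm$ coordinates of the points $x^{(i)}$. Let the second consist of the remaining $\beta=(n+2)m+k$ unknowns. The equations \eqref{eq:sheet}, \eqref{eq:covector} and \eqref{eq:sum} have bidegree at most $(d,c+1)$, and \eqref{eq:level} has bidegree $(0,m)$. The B\'ezout bound is
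$$m\,d^{\alpha}\binom{\alpha+\beta-1}{\alpha}(c+1)^{\beta-1}\le m\,d^{\alpha}(c+2)^{\alpha+\beta-1}.$$
Since $\alpha+\beta-1=(2n+2)m+k-1$, the right side equals $m\,(c+2)^{k-1}\Lambda^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

\begin{proof}
Lemmas~\ref{lem:many} and~\ref{lem:few} give $|T_k|\le(c+2)^{k-1}\Lambda^m/(m-1)!$. As $c\ge1$, we have
$$2\sum_{k=1}^N(c+2)^{k-1}\le(c+2)^N.$$
The first inequality now follows from Lemma~\ref{lem:flag}. For the second, note that $\Lambda^{m-1}/(m-1)!\le\exp(\Lambda)$ and $\Lambda\le\exp(\Lambda)$.
\end{proof}

\section{Upper bounds for discriminants and caustics}\label{sec:upper}

In this section we apply Theorem~\ref{thm:count} to the models of Section~\ref{sec:models}, and then pass to real points. Define
$$\Lambda_n=n\,(n+2)^{2n+2}(6n^2)^n,\qquad C_n=(n+2)\exp(2\Lambda_n).$$

\subsection{Complex complements}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the first part of Theorem~\ref{thm:caustic}]
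The homotopy type in question depends only on the equivalence class of $f$. We may thus use the deformation $F$ of Proposition~\ref{prop:model}, for which $N=\kappa$ and $d^n\le(6n)^np\kappa$.

In both settings the equations of $W_F$ have degree at most $nd$ in $x$ and at most $n$ in $t$. By Lemma~\ref{lem:degeneracy} the projection of $W_F$ to $\C^N$ is finite, and its image $\Delta$ is a hypersurface germ. After a linear change of the coordinates $t$, which preserves the degree bounds, the $t_1$-axis meets $\Delta$ only at the origin. Then $W_F$ is admissible of bidegree $(nd,n)$. The constant of Theorem~\ref{thm:count} satisfies
$$\Lambda=(n+2)^{2n+2}(nd)^n\le\Lambda_n\kappa,$$
and we conclude that
$$\cell(B\setminus\Delta)\le(n+2)^\kappa\exp(2\Lambda_n\kappa)=C_n^\kappa.$$

It remains to prove the explicit bound for the discriminant when $p=1$. Take $g_1=1$ and keep the original coordinates $t$. The fibre of $W_F$ over $t'=0$ is defined by $\tilde f+t_1$ and the partial derivatives of $\tilde f$. It has length $\mu$, because the Milnor number is invariant under contact equivalence. Hence $W_F$ is admissible of bidegree $(d,1)$, and $m\le\mu$ by Nakayama's lemma. As $\tau\le\mu$, we have
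$$\Lambda=3^{2n+2}d^n\le\Lambda',\qquad\text{where }\Lambda'=9(54n)^n\mu.$$
The sequence $(\Lambda')^j/(j-1)!$ increases for $1\le j\le\mu$. Using $\mu\le2^\mu$ and $\mu!\ge(\mu/3)^\mu$, the first inequality of Theorem~\ref{thm:count} gives
$$\cell(U_f)\le3^\mu\,\frac{\mu\,(\Lambda')^{\mu}}{\mu!}\le\big(162\,(54n)^n\big)^\mu\le(54n)^{(n+2)\mu}.$$
This completes the proof.
\end{proof}

\subsection{Real complements}

The Smith inequality \cite[Chapter III]{Bre} states that for a smooth involution of a manifold, the total mod $2$ Betti number of the fixed locus is at most that of the manifold.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:real} and of the second part of Theorem~\ref{thm:caustic}]
The complexification of a real versal deformation is versal. Let $\Delta$ be its discriminant or its caustic. Complex conjugation acts on $B\setminus\Delta$ with fixed locus $(B\cap\R^N)\setminus\Delta$. Therefore
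$$\dim H_*\big((B\cap\R^N)\setminus\Delta;\mathbb{F}_2\big)\le\dim H_*(B\setminus\Delta;\mathbb{F}_2)\le C_n^\kappa.$$
Let $\Delta'$ be the image of the real points of $W_F$. It is a closed subset of $\Delta\cap\R^N$, and the latter is nowhere dense in $\R^N$. Each component of $(B\cap\R^N)\setminus\Delta'$ is open, so it contains a component of $(B\cap\R^N)\setminus\Delta$. The number of components of $(B\cap\R^N)\setminus\Delta'$ is thus bounded by the left side of the inequality above.
\end{proof}

\section{Singularities with exponentially many smoothings}\label{sec:lower}

In this section we complete the proof of Theorem~\ref{thm:real}. The examples are trigonal curves, and their smoothings are produced by the classical method of small perturbations \cite{Viro}.

\begin{proposition}\label{prop:lower}
For $k\ge1$ the real germ $f_k=y^3-x^{2k}y$ has $\tau=\mu=6k-2$ and $r(f_k)\ge2^{k-1}$.
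\end{proposition}

\subsection{An invariant of rigid isotopy}

The germ $f_k$ is quasi-homogeneous with Jacobian ideal $(3y^2-x^{2k},x^{2k-1}y)$. The quotient by this ideal has as a basis the monomials $x^i$ for $0\le i\le4k-2$ and $x^iy$ for $0\le i\le2k-2$. Thus $\tau=\mu=6k-2$, and a versal deformation is
$$F=y^3-P(x)y+Q(x).$$
Here $P$ is monic of degree $2k$ and close to $x^{2k}$, while $Q$ is small and has degree at most $4k-2$.

Fix a real Milnor disc for $f_k$. For small parameters the real curve $\{F=0\}$ is transverse to the boundary of the disc. When this curve is non-singular in the disc, we call its closed components in the disc \textit{ovals}.

A vertical line which meets an oval does so with total multiplicity at least two. The restriction of $F$ to such a line is a monic cubic, so no vertical line meets two ovals. It follows that ovals are never nested, and that they are ordered from left to right. The \textit{word} of $F$ is the sequence of signs taken by $F$ inside the ovals, read in this order.

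Along a path in a rigid isotopy class the ovals move by an isotopy, and their projections to the $x$-axis remain disjoint. The word is therefore constant on each class.

\subsection{Realising every word}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We realise every word of length $k-1$. Choose $P$ with small simple real roots $\theta_1<\dots<\theta_{2k}$. The singular points of the curve $y(y^2-P(x))=0$ are the $2k$ nodes $(\theta_j,0)$.

For $1\le j\le k-1$, the curve $y^2=P(x)$ has a closed component over the interval $[\theta_{2j},\theta_{2j+1}]$. The $x$-axis cuts its interior into two half discs, on which $y(y^2-P)$ has opposite signs. Every region other than these half discs reaches the boundary of the Milnor disc. At each of its two corners, a half disc lies opposite a region which reaches the boundary.

Let $\epsilon_1,\dots,\epsilon_{k-1}$ be any signs. Choose $Q$ of degree less than $k$ which is non-zero at every $\theta_j$ and has sign $-\epsilon_j$ on $[\theta_{2j},\theta_{2j+1}]$. To do so, place one simple root in each gap where the sign has to change. For small $s>0$ the curve
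$$y(y^2-P(x))+sQ(x)=0$$
is non-singular in the disc. It is obtained by joining, at each node, the two opposite sectors whose sign is that of $Q$. Over the $j$th interval, the half disc of sign $-\epsilon_j$ is joined to a region reaching the boundary, and the half disc of sign $\epsilon_j$ becomes the interior of an oval. No other region is disjoint from the boundary, so there are no other ovals. The word of this smoothing is $(\epsilon_1,\dots,\epsilon_{k-1})$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:real}]
For $1\le p<n$ consider the germ in $n$ variables
$$\big(f_k(x,y)+z_1^2+\dots+z_{n-p-1}^2,\ w_1,\dots,w_{p-1}\big).$$
Its Tjurina number is $6k-2$, and replacing $f_k$ by $F$ gives a versal deformation. The singular points of the fibres have $z=w=0$ and are exactly those of the curves $\{F=0\}$. This germ therefore has $r(f_k)\ge2^{k-1}$ rigid isotopy classes of smoothings. Given $T\ge4$, take the largest $k$ with $6k-2\le T$. Then $k-1\ge(T-9)/6$.
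\end{proof}

\end{document}
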